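\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{center}
{\bf\Large Order-independent and kernel-independent stability and instability regions for linear multi-order fractional systems of arbitrary dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}

\textbf{Abstract:} Brandibur and Kaslik described, by polynomial inequalities, the $2\times2$ matrices for which a linear multi-order Caputo system is stable, or unstable, for all fractional orders. We study dimension $n$. When the Caputo kernels are replaced by arbitrary normalized completely monotone kernels, we give necessary and sufficient conditions for both properties, for every $n$. For $n=2$ these reduce to the known inequalities, with a corrected boundary. For Caputo derivatives alone, we give exact criteria for instability and for stability under arbitrary time constants, as well as explicit inequalities for $n=3$. The literal extension of the planar theorem is false: for every $n\ge3$ neither order-independent region is semialgebraic. Recognizing either region is coNP-hard.

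\section{Introduction}

The orders in a fractional model are usually fitted to data, and the power-law form of the memory is itself an approximation. It is therefore useful to know when the coefficient matrix alone decides stability.

For linear systems with a single order, stability is governed by Matignon's theorem \cite{Mat}. For multi-order systems it depends on the zeros of a transcendental characteristic function \cite{DLL,BGK}. Recent work on this function concerns prescribed orders: sufficient conditions in dimension two \cite{DTT}, conditions in dimension three when three of its coefficients vanish \cite{D3}, and algorithms in any dimension \cite{DHTT,DH}.

The exact order-independent results are due to Brandibur and Kaslik, for planar systems \cite{BK} and for a related scalar multi-term equation \cite{BK2}. Theorems 3.1 and 3.2 of \cite{BK} give inequalities in $a_{11}$, $a_{22}$ and $\det A$ that characterize instability, respectively asymptotic stability, for all orders. Higher dimensions are left there as an open question. For $n\ge3$ we know only of sufficient conditions, such as diagonal dominance with a negative diagonal (see \cite{DHTT}), and of results for special classes of matrices.

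This paper addresses that question. We show that the planar inequalities decide stability for all completely monotone memory kernels, not only for power laws, and we extend this stronger statement to every dimension. We also show that, from dimension three on, the regions for power laws alone are strictly larger and admit no description by polynomial inequalities.

Section 2 introduces the kernels and the regions. In section 3 we state the main theorems, establish auxiliary results, and then give the proofs. Section 4 contains conclusions and open questions. Two technical arguments are placed in the Appendix.

\section{Preliminaries}

For $A\in\R^{n\times n}$ and $q\in(0,1]^n$, consider the Caputo system
\begin{equation}\label{cap}
{}^c\!D^{q_j}x_j(t)=(Ax(t))_j,\qquad j=1,\dots,n.
\end{equation}
It is the case $k_j(t)=t^{q_j-1}/\Gamma(q_j)$ of the system
\begin{equation}\label{ker}
x_j(t)=x_j(0)+\int_0^tk_j(t-\tau)\,(Ax(\tau))_j\,d\tau,\qquad j=1,\dots,n.
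\end{equation}

\begin{definition}
A kernel $k$ is \emph{admissible} if $\int_0^\infty k(t)\,dt=\infty$ and
$$k(t)=\int_{[0,\infty)}(1+\lambda)e^{-\lambda t}\,d\nu(\lambda)$$
for a probability measure $\nu$. Its \emph{symbol} is $\phi=1/\hat k$, where $\hat k(s)=\int\frac{1+\lambda}{s+\lambda}\,d\nu(\lambda)$ is the Laplace transform. We set $\phi(0)=0$.
\end{definition}

A symbol is holomorphic off $(-\infty,0]$, commutes with conjugation and maps the closed first quadrant into itself. It is an increasing homeomorphism of $[0,\infty)$ with $\phi(1)=1$. Symbols are exactly the unbounded complete Bernstein functions with $\phi(0+)=0$ and $\phi(1)=1$ \cite[Theorem 7.3]{SSV}. They include the powers $s^q$ and their averages. Hence \eqref{ker} covers multi-term and distributed-order derivatives, as well as Kochubei's general fractional derivatives \cite{Ko}, normalized as the Caputo derivatives are. Dropping the normalization $\phi(1)=1$ amounts to replacing $A$ by $DA$ with $D$ positive diagonal.

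By linearity, \eqref{ker} is \emph{stable} when all solutions are bounded, and \emph{asymptotically stable} when they all tend to zero. It is \emph{unstable} when it is not stable. Write $\C_+=\{\Re s>0\}$, $\one=(1,\dots,1)$ and
$$f_A(z)=\det(\diag(z)-A),\qquad \Delta(s)=f_A(\phi_1(s),\dots,\phi_n(s)).$$
The polynomial $f_A$ is affine in each variable, and $f_{\lambda A}(\lambda z)=\lambda^nf_A(z)$. The following criterion is classical for \eqref{cap}; see \cite{DLL,DH}. Appendix A.1 contains a proof for \eqref{ker}.

\begin{prop}\label{spec}
System \eqref{ker} with admissible kernels is asymptotically stable if and only if $\Delta$ has no zero with $\Re s\ge0$. It is unstable if $\Delta$ has a zero in $\C_+$.
\end{prop}

\begin{definition}
Let $\cS_n$ be the set of matrices for which \eqref{cap} is asymptotically stable for all orders. Let $\cU_n$ be the set of nonsingular matrices for which \eqref{cap} is unstable for all orders. Define $\cS_n^*\subseteq\cS_n$ and $\cU_n^*\subseteq\cU_n$ in the same way, using \eqref{ker} and all admissible kernels.
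\end{definition}

Singular matrices never give asymptotic stability and, as in \cite{BK}, are left out of the instability problem.

A matrix is \emph{Hurwitz} if its eigenvalues have negative real parts. It is \emph{D-stable} if $DA$ is Hurwitz for every positive diagonal $D$. A set is \emph{semialgebraic} if it is given by a finite Boolean combination of polynomial inequalities. We use two standard facts \cite{BCR}: semialgebraic sets are closed under quantification over real variables, and a positive semialgebraic function of $a$ is asymptotic to $ca^r$ as $a\to\infty$, with $c>0$ and $r\in\mathbb Q$.

\section{Main results}

\subsection{Order-independent and kernel-independent stability and instability results}

For $u,v\in[0,\infty)^n$, define a real polynomial of degree at most $n$ by
$$P_{u,v}(s)=\det\big(sI-A+\diag(u+sv)(I-A)\big).$$

\begin{theorem}[Stability in any dimension]\label{T1}
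$A\in\cS_n^*$ if and only if $A$ is Hurwitz and $P_{u,v}$ has no root in $\C_+$ for all $u,v\in[0,\infty)^n$ with $u_jv_j=0$, $j=1,\dots,n$. In particular, $\cS_n^*$ is semialgebraic.
\end{theorem}

An \emph{increasing path} is a continuous map $z:[0,\infty)\to[0,\infty)^n$ with nondecreasing unbounded components, $z(0)=0$ and $z(1)=\one$.

\begin{theorem}[Instability in any dimension]\label{T2}
Let $\det A\ne0$.
\begin{itemize}
\item[i.] $A\in\cU_n$ if and only if $f_A(t^{p_1},\dots,t^{p_n})$ has a zero $t>0$ for every $p\in(0,\infty)^n$. It suffices to test integer vectors $p$.
\item[ii.] $A\in\cU_n^*$ if and only if $f_A$ has a zero on every increasing path.
\end{itemize}
When the condition in (i) or (ii) fails, some choice of orders, respectively kernels, gives asymptotic stability.
\end{theorem}

If each equation also has an unknown time constant, the stability problems for orders and for kernels have the same answer.

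\begin{theorem}[Arbitrary time constants]\label{T3}
Let $D$ range over the positive, and $E$ over the nonnegative, diagonal matrices. The following are equivalent:
\begin{itemize}
\item[i.] $DA\in\cS_n$ for all $D$;
\item[ii.] $DA\in\cS_n^*$ for all $D$;
\item[iii.] $A$ is D-stable, and no matrix $D(A-E)$ has an eigenvalue in $\C_+$.
\end{itemize}
\end{theorem}

\begin{theorem}[Dimension two]\label{T4}
We have $\cS_2=\cS_2^*$ and $\cU_2=\cU_2^*$. With $\delta=\det A$:
\begin{itemize}
\item[i.] $A\in\cS_2$ if and only if $a_{11}+a_{22}<0<\delta$ and $\max\{a_{11},a_{22}\}\le\min\{1,\delta\}$.
\item[ii.] If $\delta<0$, then $A\in\cU_2$. If $\delta>0$, then $A\in\cU_2$ if and only if either $a_{11}+a_{22}\ge\delta+1$, or $a_{11},a_{22}>0$ and $a_{11}a_{22}\ge\delta$.
\end{itemize}
\end{theorem}

\begin{rem}
The inequalities are those of \cite{BK}, and the new assertion is that they govern all admissible kernels. There is one difference. The arXiv version of \cite[Theorem 3.2]{BK} requires $\max\{a_{11},a_{22}\}<\min\{1,\delta\}$, but equality must be allowed. For example, $\left(\begin{smallmatrix}1&-2\\2&-2\end{smallmatrix}\right)\in\cS_2$.
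\end{rem}

\begin{theorem}[Dimension three]\label{T5}
Let $n=3$, $b_j=-a_{jj}$ and $\delta=-\det A$. Let $m_j$ be the minor of $A$ obtained by deleting row and column $j$. The following are equivalent:
\begin{itemize}
\item[i.] $\lambda A\in\cS_3$ for all $\lambda>0$;
\item[ii.] $\lambda A\in\cS_3^*$ for all $\lambda>0$;
\item[iii.] $\delta<(b_1+b_2+b_3)(m_1+m_2+m_3)$ and
\begin{equation}\label{cain}
b_j,m_j\ge0\ \ (j=1,2,3),\qquad \delta>0,\qquad \sqrt\delta\le\sum_{j=1}^3\sqrt{b_jm_j}.
\end{equation}
\end{itemize}
\end{theorem}

Thus (iii) describes the largest cone contained in $\cS_3$. The square-root inequality is the closed form of Cain's condition for D-stability \cite{Cain}; see also \cite{Cross} for diagonal shifts of $3\times3$ matrices.

The last two theorems limit the form that any criterion can take.

\begin{theorem}[No polynomial criterion beyond the plane]\label{T6}
For every $n\ge3$, neither $\cS_n$ nor $\cU_n$ is semialgebraic. Moreover, $\cS_n^*\ne\cS_n$ and $\cU_n^*\ne\cU_n$.
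\end{theorem}

\begin{theorem}[Complexity]\label{T7}
Let the input be a rational square matrix of arbitrary size $n$.
\begin{itemize}
\item[i.] Membership in each of $\cS_n$, $\cS_n^*$, $\cU_n$, $\cU_n^*$ is coNP-hard.
\item[ii.] Deciding the conditions of Theorem \ref{T3} is $\forall\R$-complete, that is, complete for the universal theory of the reals. The same holds for deciding D-stability.
\end{itemize}
\end{theorem}

The difficulty of testing D-stability has long been discussed \cite{CFY,Ku}, but we know of no earlier proof of the last assertion.

\subsection{Order-dependent and kernel-dependent results}

We first determine the values that symbols can take at a given point. They fill a lens, as is typical of Stieltjes functions \cite{HP}.

\begin{lemma}\label{lens}
Let $s\ne0$ and $\Re s\ge0$. The values of admissible symbols at $s$ are exactly the numbers $\frac{s+w}{1+w}$ with $w=u+vs$, where either $u=v=0$ or $u,v>0$.
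\end{lemma}

\begin{proof}
Put $\alpha=\int\frac{d\nu}{s+\lambda}\ne0$ and $\beta=\int\frac{\lambda\,d\nu}{s+\lambda}$. Then $\hat k(s)=\alpha+\beta$ and $s\alpha+\beta=1$, so $\phi(s)=\frac{s+w}{1+w}$ with $w=\beta/\alpha$. With $M_r=\int\lambda^r|s+\lambda|^{-2}d\nu$ we have
$$\alpha=M_0\bar s+M_1,\qquad\beta=M_1\bar s+M_2,\qquad M_0|s|^2+2M_1\Re s+M_2=1.$$
Therefore
$$|\alpha|^2w=\beta\bar\alpha=M_1+(M_0M_2-M_1^2)s.$$
If $\nu$ is concentrated at $0$, then $w=0$. Otherwise $\nu$ is not a point mass, because $k$ is not integrable. Then $M_1>0$, and $M_0M_2>M_1^2$ by the Cauchy--Schwarz inequality.

Conversely, let $\nu$ have mass $\theta\in(0,1)$ at $0$ and mass $1-\theta$ at $\lambda>0$. Then
$$\frac1w=\frac1{(1-\theta)\lambda}+\frac{\theta}{1-\theta}\cdot\frac1s,$$
and these two coefficients can be any positive numbers. For $u,v>0$, the number $1/(u+vs)=(u+v|s|^2/s)/|u+vs|^2$ has this form.
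\end{proof}

The next lemma provides symbols that stay close to a prescribed positive function on the whole right half-plane.

\begin{lemma}\label{slow}
Let $g:\R\to\R$ be continuous and piecewise linear, with finitely many pieces, slopes in $(0,M]$ and $g(0)=0$. For $0<\varepsilon\le1/M$ there is an admissible symbol with
$$|\log\phi(s)-g(\varepsilon\log|s|)|\le4M\varepsilon\qquad(\Re s\ge0,\ s\ne0).$$
If $g(\tau)=p\tau$, one can take $\phi(s)=s^{\varepsilon p}$.
\end{lemma}

\begin{proof}
For every measurable $\eta:(0,\infty)\to[0,1]$, the formula
$$\log\phi(s)=\int_0^\infty\Big(\frac1{1+\lambda}-\frac1{s+\lambda}\Big)\eta(\lambda)\,d\lambda$$
defines a complete Bernstein function \cite[Theorem 6.10]{SSV}. Take $\eta(e^\tau)=\varepsilon g'(\varepsilon\tau)$. Then
$$\log\phi(s)=\int_\R\Big(\frac1{1+e^{-\tau}}-\frac1{1+se^{-\tau}}\Big)\varepsilon g'(\varepsilon\tau)\,d\tau.$$
Since $|1+se^{-\tau}|\ge\max\{1,|s|e^{-\tau}\}$, the function $(1+se^{-\tau})^{-1}$ differs from the indicator of $\{\tau>\log|s|\}$ by at most $e^{-|\tau-\log|s||}$. Replacing both fractions by these indicators gives $g(\varepsilon\log|s|)$, with an error of at most $4M\varepsilon$. The estimate also shows that $\phi(0+)=0$ and $\phi(\infty)=\infty$. Finally, a constant $\eta=\varepsilon p$ gives $s^{\varepsilon p}$.
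\end{proof}

\begin{lemma}\label{pos}
If $A\in\cS_n$, then $f_A>0$ on $(0,1)^n\cup(1,\infty)^n$.
\end{lemma}

\begin{proof}
Every such point equals $(t^{q_1},\dots,t^{q_n})$ for some $t>0$ and $q\in(0,1]^n$. For these orders, $\Delta$ has no zero on $(0,\infty)$ and is positive near infinity.
\end{proof}

We now compute a transcendental section of $\cS_3$.

\begin{lemma}\label{exS}
For $a>1$ and $b>0$, let
$$A=\begin{pmatrix}-a&0&-b\\1&-a&0\\0&1&0\end{pmatrix},\qquad \kappa_a(\psi)=\frac{a^2(a\cot\psi)^{4\psi/\pi}}{\sin^2\psi}.$$
Then $A\in\cS_3$ if and only if $b<b_s(a):=\min_{0<\psi\le\pi/4}\kappa_a(\psi)$. Moreover,
$$b_s(a)\sim\frac{4e^2}{\pi^2}\,a^2\log^2a\qquad(a\to\infty).$$
\end{lemma}

\begin{proof}
Here $f_A=(z_1+a)(z_2+a)z_3+b$. Suppose that $\Delta(s)=0$ with $\Re s\ge0$. Then $s\ne0$, and we may assume $\Im s\ge0$. Put $z_j=s^{q_j}$ and write
$$\arg(z_j+a)=\tfrac\pi2-\psi_j\quad(j=1,2),\qquad\arg z_3=2\psi.$$
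The three arguments must add up to $\pi$. Hence $\psi_1+\psi_2=2\psi$, with $\psi_j>0$, $\psi\le\pi/4$ and $q_3\ge4\psi/\pi$. Since $\Re z_j\ge0$,
$$|z_1+a|\,|z_2+a|\ge\frac{a^2}{\sin\psi_1\sin\psi_2}\ge\frac{a^2}{\sin^2\psi}.$$
For an index with $\psi_j\le\psi$ we have $\Im z_j\ge a\cot\psi>1$, so $|s|\ge|z_j|\ge a\cot\psi$. It follows that $b\ge\kappa_a(\psi)$.

Conversely, if $b=\kappa_a(\psi)$, then $s=ia\cot\psi$ is a zero for $q=(1,1,4\psi/\pi)$. Since $\kappa_a(0+)=\infty$, every $b\ge b_s(a)$ is of this form.

Finally, $\kappa_a(\psi)\ge a^{2+4\psi/\pi}\psi^{-2}\ge4e^2\pi^{-2}a^2\log^2a$. The choice $\psi=\pi/(2\log a)$ attains this bound asymptotically.
\end{proof}

For instability we use a family whose threshold grows with an irrational exponent. For $a\ge2$ and $b>0$, let $r$ be the positive solution of $r-(a^4+a^5)/r=1/b+a^2-a^3$, and put
$$B(a,b)=-\begin{pmatrix}0&1&1\\a^2b&-a^3&r\\a^2b&-(a^4+a^5)/r&a^2\end{pmatrix}.$$
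This matrix depends semialgebraically on $(a,b)$, and
\begin{equation}\label{fB}
f_B=z_1z_2z_3+a^2z_1z_2-a^3z_1z_3+a^4z_1-a^2b(z_2+z_3)+a^2.
\end{equation}

\begin{lemma}\label{exU}
Let $b_u(a)$ be the supremum of those $b$ for which $f_B(t^{p_1},t^{p_2},t^{p_3})>0$ on $(0,\infty)$ for some $p\in(0,\infty)^3$. Then $b_u(a)=a^{\sqrt2+o(1)}$ as $a\to\infty$.
\end{lemma}

\begin{proof}
Consider
$$G=\frac{f_B}{a^4z_1}=1+\frac{z_2}{a^2}+\frac1{a^2z_1}+\frac{z_2z_3}{a^4}-\frac{b\,(z_2+z_3)}{a^2z_1}-\frac{z_3}a.$$
Let $b>3$ and suppose that $G>0$ along the curve $z_j=t^{p_j}$. At the point where $z_2=a^2$ we have $z_1>1$, so $G\le3-b/z_1-z_3/(2a)$. At the point where $z_1=a^{-2}$ we have $z_2,z_3<1$, so $G\le3-bz_3$. Consequently,
$$a^{2p_1/p_2}>b/3,\qquad a^{2p_3/p_2}<6a,\qquad a^{2p_3/p_1}>b/3.$$
Since $p_3/p_2=(p_1/p_2)(p_3/p_1)$, we obtain $\log^2(b/3)<2\log a\,\log(6a)$. This is the upper bound.

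For the lower bound, fix $0<\rho<1/\sqrt2$ and take $p=(\rho,1,\rho^2)$ and $b=a^{2\rho}/4$. With $X=t/a^2$ and $Y=1/(a^2t^\rho)$,
$$G\ge1+X+Y-\tfrac14X^{1-\rho}-\tfrac14Y^{1-\rho}-a^{2\rho^2-1}X^{\rho^2}.$$
For large $a$, each of the three subtracted terms is at most $(1+X+Y)/4$, so $G>0$.
\end{proof}

\subsection{Proofs of the order-independent and kernel-independent results}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $H(s,w)=\det(sI-A+\diag(w)(I-A))$. Scaling the rows shows that, for $w_j\ne-1$,
\begin{equation}\label{H}
H(s,w)=\prod_j(1+w_j)\cdot f_A\Big(\frac{s+w_1}{1+w_1},\dots,\frac{s+w_n}{1+w_n}\Big).
\end{equation}
We have $P_{u,v}(s)=H(s,u+sv)$. If $A$ is Hurwitz, then
\begin{equation}\label{P1}
P_{u,v}(1)=\det(I-A)\prod_j(1+u_j+v_j)\ne0.
\end{equation}

\emph{Step 1. Necessity.} Let $A\in\cS_n^*$. The kernels $k_j=1$ show that $A$ is Hurwitz. Suppose that some $P_{u,v}$ has a root in $\C_+$. By \eqref{P1} and Hurwitz's theorem on limits of zeros, this remains true after a small perturbation that makes all $u_j,v_j$ positive. Lemma \ref{lens} and \eqref{H} then give admissible kernels for which $\Delta$ vanishes at that root, a contradiction.

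\emph{Step 2. Removal of the restriction $u_jv_j=0$.} This step is in the spirit of the edge theorem \cite{BHH}. Assume the stated condition. We show that no $P_{u,v}$ with $u,v\ge0$ vanishes in $\C_+$, by induction on the number of indices with $u_jv_j>0$.

Fix such an index and write $P_{u,v}=R(s)+(u_j+v_js)Q(s)$. By the induction hypothesis, $R+cQ$ and $R+csQ$ have no zeros in $\C_+$ for any $c\ge0$. Thus $h=Q/R$ is holomorphic on $\C_+$, and both $h$ and $sh$ omit $(-\infty,0)$. By \eqref{P1}, $h(1)=1$. By the open mapping theorem, $h$ also omits $0$.

The principal arguments of $h$ and $sh$ are therefore continuous on $\C_+$. The identity $\Arg(sh)=\Arg h+\Arg s$ holds at $s=1$, and hence everywhere. It follows that $\Arg h+\Arg(u_j+v_js)$ lies between $\Arg h$ and $\Arg(sh)$, so it belongs to $(-\pi,\pi)$. Hence $(u_j+v_js)h\ne-1$, as required.

\emph{Step 3. Sufficiency.} Fix admissible kernels. We have $\Delta(0)=\det(-A)\ne0$. Step 2, Lemma \ref{lens} and \eqref{H} exclude zeros of $\Delta$ in $\C_+$.

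Suppose that $\Delta(s_0)=0$ with $s_0\ne0$ imaginary. Then $H(s_0,w)=0$, where each $w_j$ is either zero or a combination of $1$ and $s_0$ with positive coefficients. The polynomial $\tau\mapsto H(s_0,\tau w)$ vanishes at $\tau=1$. It does not vanish at $\tau=0$, because $A$ is Hurwitz. So for $s\in\C_+$ close to $s_0$, there is $\tau$ close to $1$ with $H(s,\tau w)=0$. Since $1$ and $s_0$ form a real basis of $\C$, each $\tau w_j$ is zero or a positive combination of $1$ and $s$. This contradicts Step 2.

The criterion involves only polynomial conditions and real quantifiers, so $\cS_n^*$ is semialgebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For admissible kernels, $t\mapsto(\phi_1(t),\dots,\phi_n(t))$ is an increasing path. A zero of $f_A$ on it has $t>0$ and implies instability. So the condition in (ii), and the condition in (i) for all real $p$, are sufficient.

For necessity, use the coordinates $y_j=z_j/(1+z_j)$, in which
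$$\frac{f_A(z)}{\prod_j(1+z_j)}=F(y):=\det\big(\diag(y)-\diag(\one-y)A\big),\qquad F(\one)=1.$$
Suppose that $f_A$ has no zero on an increasing path. By compactness, $|F|$ is bounded below by a positive constant on a fixed complex neighborhood of this path in the $y$-coordinates.

We may therefore modify the path slightly. Mixing each $y_j(t)$ with a small multiple of $t/(1+t)$ makes it strictly increasing. Next, interpolate $\log z_j(e^\tau)$ linearly on a long and fine finite grid containing $0$, and extend with slope one. By monotonicity, this changes $y_j$ by a uniformly small amount. We may thus assume that $z_j(t)=\exp g_j(\log t)$, with $g_j$ as in Lemma \ref{slow}. A power curve already has this form, with $g_j(\tau)=p_j\tau$.

The function $e^\xi/(1+e^\xi)$ is Lipschitz on the strip $|\Im\xi|\le\pi/2$. Hence, for the symbols of Lemma \ref{slow}, the $y$-coordinates of $(\phi_j(s))_j$ lie within $O(\varepsilon)$ of the path, uniformly for $\Re s\ge0$. For small $\varepsilon$, the function $\Delta$ has no zero there, and the system is asymptotically stable. For a power curve, the symbols are $s^{\varepsilon p_j}$.

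Finally, $t^p/(1+t^p)$ depends continuously on $p>0$, uniformly in $t$. So if some power curve is free of zeros, then so is one with rational exponents, and these can be rescaled to integers.
\end{proof}

\begin{lemma}\label{suff}
If $A$ is Hurwitz and no matrix $D(A-E)$ as in Theorem \ref{T3} has an eigenvalue in $\C_+$, then $A\in\cS_n^*$.
\end{lemma}

\begin{proof}
For $s\in\C_+$, $u,v\ge0$ and $w=u+vs$,
$$|1+w|^2\,\frac{s+w}{1+w}=\big[u(1+u)+v(1+v)|s|^2+2uv\,\Re s\big]+(1+u+v)s.$$
Thus $\frac{s+w}{1+w}=e+ds$ with $e\ge0$ and $d>0$. By \eqref{H}, a root of $P_{u,v}$ in $\C_+$ would be an eigenvalue of a matrix $D(A-E)$. Theorem \ref{T1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Condition (iii) is invariant under $A\mapsto DA$, so it implies (ii) by Lemma \ref{suff}. Clearly (ii) implies (i), and (i) implies D-stability.

Suppose that $s\in\C_+$ is an eigenvalue of $D(A-E)$. Then $f_A(z)=0$ for $z_j=e_j+s/d_j$. We have $\arg z_j=q_j\arg s$ for some $q_j\in(0,1]$, so $z_j=\tau_js^{q_j}$ with $\tau_j>0$. Hence $\diag(\tau)^{-1}A\notin\cS_n$, and (i) fails.
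\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Write $f=f_A$, $a=a_{11}$ and $b=a_{22}$.

\emph{Proof of statement (i).} We have
$$f(1,s)=(1-a)s+\delta-b,\qquad f(s,1)=(1-b)s+\delta-a.$$
If $A\in\cS_2$, then $A$ is Hurwitz. By Lemma \ref{pos} and continuity, both affine functions are nonnegative for $s\ge0$. This gives the inequalities. Conversely, assume the inequalities. With $w_j=u_j+v_js$,
$$P_{u,v}(s)=f(s,s)+w_1f(1,s)+w_2f(s,1)+w_1w_2f(1,1)$$
is a quadratic with positive coefficients. Hence $A\in\cS_2^*$.

\emph{Proof of statement (ii).} Write $f=(z_1-a)(z_2-b)+\delta-ab$. Under the three listed conditions, $f\le0$ at the origin, at $\one$, or on the line $z_1=a$, respectively. Every increasing path meets this set and ends where $f>0$. So $A\in\cU_2^*$.

Now suppose that $\delta>0$ and neither condition holds, so that $f(1,1)>0$. We must find a power curve on which $f>0$. If $p=(1,1)$ fails, then both eigenvalues are positive and lie on the same side of $1$. Passing to $A^{-1}$ preserves our hypotheses and replaces $f$ by $z_1z_2f(1/z_1,1/z_2)/\delta$. We may therefore assume that both eigenvalues exceed $1$. Then $a+b>2$, and by symmetry we may assume $a\ge b$. Thus $a>1$ and $\delta>ab$.

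If $b>1$, take $p=(\log a,\log b)$, which gives $f\ge\delta-ab$. If $b=1$, take $p=(1,\varepsilon)$, which gives $f\ge\delta-ab-a(a^\varepsilon-1)>0$ for small $\varepsilon$. If $b<1$, take $p=(a-1,1-b)$, so that $p_1>p_2$. Then $g(t)=f(t^{p_1},t^{p_2})$ satisfies
$$tg'(t)=(p_1+p_2)t^{p_1+p_2}-bp_1t^{p_1}-ap_2t^{p_2}.$$
The coefficients change sign exactly once, and $g'(1)=0$. By Descartes' rule of signs, $g$ has its minimum at $t=1$, where it is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
For $d\in(0,\infty)^3$,
\begin{equation}\label{cubic}
f_A(sd)=d_1d_2d_3\Big(s^3+s^2\sum_j\frac{b_j}{d_j}\Big)+s\sum_jm_jd_j+\delta.
\end{equation}
Suppose that $b_j,m_j\ge0$ and $\delta>0$. By the closed form of the Routh--Hurwitz criterion, this cubic has no root in $\C_+$ if and only if $(\sum b_j/d_j)(\sum m_jd_j)\ge\delta$. The infimum of the left side over $d$ is $(\sum\sqrt{b_jm_j})^2$. Thus the last inequality in \eqref{cain} says exactly that none of the cubics \eqref{cubic} has a root in $\C_+$.

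\emph{Proof that (iii) implies (ii).} The matrix $A$ is Hurwitz. Subtracting $e\ge0$ from $a_{11}$ adds $e$ to $b_1$, $eb_3$ to $m_2$, $eb_2$ to $m_3$ and $em_1$ to $\delta$. With $\Sigma=\sqrt{b_2m_2}+\sqrt{b_3m_3}$,
$$\big(\sqrt{(b_1+e)m_1}+\Sigma\big)^2\ge em_1+\big(\sqrt{b_1m_1}+\Sigma\big)^2\ge em_1+\delta.$$
So \eqref{cain} is preserved, and by symmetry it holds for every $A-E$. Lemma \ref{suff} gives $A\in\cS_3^*$. Condition (iii) is invariant under $A\mapsto\lambda A$, so (ii) follows.

\emph{Proof that (i) implies (iii).} The matrix $A$ is Hurwitz. By Lemma \ref{pos} and scaling, $f_A>0$ on $(0,\infty)^3$. Letting some variables tend to infinity and the others to zero shows that $b_j,m_j\ge0$.

If the last inequality in \eqref{cain} fails, then $f_A(sd)$ has a root in $\C_+$ for some $d$, which we normalize by $\max d_j=1$. For large $\lambda$, put $q_j=1+\log d_j/\log\lambda\in(0,1]$. Then
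$$\lambda^{-3}f_{\lambda A}\big(((\lambda s)^{q_j})_j\big)=f_A\big((d_js^{q_j})_j\big)\longrightarrow f_A(sd)\qquad(\lambda\to\infty),$$
locally uniformly on $\C_+$. Hurwitz's theorem gives $\lambda A\notin\cS_3$ for large $\lambda$, a contradiction. Since (ii) clearly implies (i), the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Replacing $A$ by $A\oplus(-I)$ multiplies $f_A$ by factors $1+z_j$, and so does not affect membership in any of the four regions. It suffices to treat $n=3$.

If $\cS_3$ were semialgebraic, then so would be the function $b_s$ of Lemma \ref{exS}. If $\cU_3$ were semialgebraic, then by Theorem \ref{T2} so would be the function $b_u$ of Lemma \ref{exU}. Neither function is asymptotic to $ca^r$ with $r$ rational. Since $\cS_3^*$ is semialgebraic, it also follows that $\cS_3^*\ne\cS_3$.

For large $a$, Lemma \ref{exU} gives $B=B(a,a^{3/2})\in\cU_3$. Consider the path through
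$$(0,0,0),\ (1,0,0),\ (1,1,0),\ (1,1,1),\ (R,1,1),\ (R,R,1),\ (R,R,R),$$
continued along the diagonal. Take $a$ large and then $R$ large. By \eqref{fB}, $f_B$ is positive at these vertices and on the final ray. It is affine on each segment, so it is positive on the whole path. Hence $B\notin\cU_3^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T7}]$ $

\emph{Proof of statement (i).} We reduce from maximum cut, as Poljak and Rohn did for robust nonsingularity \cite{PR}; see also \cite{Cox}. Given a graph with $N$ vertices and $m$ edges, and an integer $1\le c\le m$, it is NP-complete to decide whether some cut has at least $c$ edges \cite{GJS}. Call such a cut \emph{large}. Put $K=18m^3$, $R=5(KN+m)$ and
$$T(\zeta,\zeta')=K\sum_{j=1}^N(1-\zeta_j\zeta_j')+\sum_{\text{edges }j<k}\zeta_j\zeta_k'+2c-m-1.$$
Appendix A.2 proves the following three facts.
\begin{itemize}
\item[(a)] If there is no large cut, then $\Re T>0$ whenever all variables lie in the half-disc $\{|\zeta|\le1,\ \Im\zeta\ge0\}$.
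\item[(b)] If $\sigma\in\{\pm1\}^N$ defines a large cut, then $T<0$ whenever $\zeta_j=\zeta_j'=\rho_j\sigma_j$ with $\frac{R-1}{R+1}\le\rho_j\le1$.
\item[(c)] Let $h=\gamma+\zeta^TW\zeta'$ have rational coefficients, with $\gamma\ne0$ and $h(\one,\one)>0$. One can compute in polynomial time a rational matrix $A_h$ such that
$$f_{A_h}(z,z')=\frac{h(\zeta,\zeta')}{h(\one,\one)}\prod_j(1+z_j)(1+z_j'),\qquad\zeta_j=\frac{z_j-1}{z_j+1},\quad\zeta_j'=\frac{z_j'-1}{z_j'+1}.$$
\end{itemize}
The map $z\mapsto\frac{z-1}{z+1}$ sends the closed first quadrant into the half-disc.

For stability, use $2RA_T$; note that $T(\one,\one)=2c-1>0$. If there is no large cut, then by (a) the polynomial $f_{2RA_T}$ has no zeros with all variables in the closed first quadrant. So $2RA_T$ belongs to $\cS^*_{2N}$. If $\sigma$ defines a large cut, then by (b) this polynomial is negative at $z_j=z_j'=2R^{1+\sigma_j}>1$. By Lemma \ref{pos}, $2RA_T\notin\cS_{2N}$.

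For instability, add a pair of variables and use $RA_h$, where $h=2R\zeta_0\zeta_0'-T$. We have $|T|<R/2$ on $[-1,1]^{2N}$, so $h(\pm\one,\pm\one)>0$ for equal signs. Thus $A_h$ is defined and nonsingular. If there is no large cut, every increasing path has a point with $z_0=R$. There $\zeta_0=0$, so $f_{RA_h}<0$ by (a). Hence $RA_h\in\cU^*_{2N+2}$.

If $\sigma$ defines a large cut, take the power curve with $p_0=p_0'=1$ and $p_j=p_j'=L^{\sigma_j}$. For $t\notin[R/3,3R]$ we have $\zeta_0\zeta_0'\ge1/4$, so $h>0$. On $[R/3,3R]\subset(1,\infty)$, let $L\to\infty$. Then $\zeta_j=\zeta_j'$ tends uniformly to $1$ if $\sigma_j=1$, and to $-\frac{R-1}{R+1}$ if $\sigma_j=-1$. By (b), $h>0$ there too when $L$ is large. Hence $RA_h\notin\cU_{2N+2}$.

In view of the inclusions $\cS_n^*\subseteq\cS_n$ and $\cU_n^*\subseteq\cU_n$, all four problems are coNP-hard.

\emph{Proof of statement (ii).} Each property says that an eigenvector equation has no solution under polynomial constraints, so both problems lie in $\forall\R$.

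It is $\exists\R$-complete to decide whether a system of equations of the forms $x_j=1$, $x_j+x_k=x_l$ and $x_jx_k=x_l$ has a positive solution. Indeed, start from the standard complete problem of solving quadratic equations with integer coefficients. Write each unknown as a difference of positive ones, move negative terms to the other side, add $1$ to both sides, and name every intermediate result.

Given such a system, introduce unknowns $e,c,X_j,X_j'$. Impose $X_j=c$ for each equation $x_j=1$, and $X_j+X_k=X_l$ for each equation $x_j+x_k=x_l$. Form the pairs
$$(e,c),\quad(e,X_j),\quad(X_j',c),\quad(e+c,\,c-e),\quad(X_j'+X_j,\,c-e)$$
for all $j$, together with $(X_j'+X_l,\,c-X_k')$ for each equation $x_jx_k=x_l$. Call a pair $(\xi,\eta)\in\C^2$ \emph{good} if $\eta=i\theta\xi$ for some $\theta>0$.

Suppose that all pairs are good. If $e=0$, then all unknowns vanish. Otherwise normalize $e=1$. The first three types of pairs give $c=i\gamma$, $X_j=ix_j$ and $X_j'=x_j'$, with $\gamma,x_j,x_j'>0$. For positive $\alpha,\beta,\alpha',\beta'$, the pair $(\alpha+i\beta,-\alpha'+i\beta')$ is good exactly when $\alpha\alpha'=\beta\beta'$. So the remaining pairs say that $\gamma=1$, $x_j'=x_j$ and $x_jx_k=x_l$. Therefore a nonzero list of good pairs exists if and only if the system has a positive solution.

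The lists $y=(\xi,\eta)$ of all pairs allowed by the linear constraints form the kernel of a rational matrix $C$, computable in polynomial time. Put $A=J-C^TC$, where $J(\xi,\eta)=(\eta,-\xi)$. We use a semidefinite Lyapunov argument, as in \cite{CDJ}. If $D(A-E)y=sy$, then
$$(\Re s)\,y^*D^{-1}y=-|Cy|^2-y^*Ey\le0.$$
So for this $A$, condition (iii) of Theorem \ref{T3} is equivalent to D-stability. D-stability fails exactly when $Cy=0$ and $Jy=sD^{-1}y$ for some $y\ne0$, some $D$ and some imaginary $s$. Here $s\ne0$, so after conjugating and rescaling we may take $s=i$. A matrix $D$ with $Jy=iD^{-1}y$ exists exactly when every pair in $y$ is good. Hence $A$ is D-stable if and only if the system has no positive solution.
\end{proof}

\section{Conclusions}

The planar theorems of Brandibur and Kaslik are the case $n=2$ of exact criteria for arbitrary admissible kernels, valid in every dimension. Orders and kernels lead to the same regions in the plane, and to different regions in every higher dimension. For Caputo derivatives and $n\ge3$, no description by polynomial inequalities exists. Unless $\mathrm P=\mathrm{NP}$, there is also no test that runs in polynomial time.

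For $n\ge3$ we have not described $\cS_n$ itself more explicitly than through Proposition \ref{spec}. Theorem \ref{T1} gives a semialgebraic part of it, Theorems \ref{T3} and \ref{T5} give its largest scale-invariant parts, and Lemma \ref{exS} gives one exact section. A description of all of $\cS_3$ by explicit transcendental functions remains open. So does the question of whether $\cU_n^*$ is semialgebraic for $n\ge3$.

\section*{Appendix}

\subsection*{A.1. Proof of Proposition \ref{spec}}

Let $\Phi=\diag(\phi_j)$. The unique continuous solution of \eqref{ker} is exponentially bounded and satisfies
\begin{equation}\label{lap}
(\Phi(s)-A)\,s\hat x(s)=\Phi(s)x(0).
\end{equation}

The resolvent $r_j$ of a locally integrable completely monotone kernel, defined by $r_j+k_j*r_j=k_j$, is integrable on $(0,\infty)$ \cite[Chapter 5, Theorem 3.1]{GLS}. Here $\hat r_j=1/(1+\phi_j)$ on $\Re s\ge0$, so $\int_0^\infty r_j=1$. With $r=\diag(r_j)$, equation \eqref{lap} becomes
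$$x=g+r*(A+I)x,\qquad g(t)=\Big(I-\int_0^tr\Big)x(0)\longrightarrow0.$$
Moreover, $\det(I-\hat r(A+I))=\Delta/\prod_j(1+\phi_j)$. If this has no zero with $\Re s\ge0$, then by the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} we have $x=g+\varrho*g$ with $\varrho$ integrable. Hence $x(t)\to0$.

Conversely, let $\Delta(s_0)=0$ with $\Re s_0\ge0$. If $s_0=0$, there is a nonzero constant solution. Otherwise choose $\ell\ne0$ with $\ell^T(\Phi(s_0)-A)=0$, and a real $x(0)$ with $\ell^T\Phi(s_0)x(0)\ne0$. If $x$ is bounded, then \eqref{lap} holds throughout $\C_+$, which is impossible when $s_0\in\C_+$. If $s_0$ is imaginary and $x(t)\to0$, then $\hat x(s_0+\varepsilon)=o(1/\varepsilon)$ as $\varepsilon\downarrow0$. Since $\ell^T(\Phi(s_0+\varepsilon)-A)=O(\varepsilon)$, this again contradicts \eqref{lap}.

\subsection*{A.2. Proof of facts (a), (b) and (c)}

For $\sigma\in\{\pm1\}^N$ we have $T(\sigma,\sigma)=2(c-\mathrm{cut}(\sigma))-1$. This is at most $-1$ for a large cut and at least $1$ otherwise.

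(a) On the half-disc,
$$\pi_j:=\Re(1-\zeta_j\zeta_j')\ge1-\Re\zeta_j\,\Re\zeta_j'\ge0.$$
If some $\pi_j\ge1/(9m^2)$, then $\Re T\ge2m-m+2c-m-1>0$. Otherwise $\Re\zeta_j$ and $\Re\zeta_j'$ have a common sign $\sigma_j$, and their moduli exceed $1-1/(9m^2)$. Then $\zeta_j$ and $\zeta_j'$ lie within $\sqrt2/(3m)$ of $\sigma_j$. Hence $\Re T\ge T(\sigma,\sigma)-2\sqrt2/3>0$.

(b) Each product of two variables differs from its value at $(\sigma,\sigma)$ by at most $1-(\frac{R-1}{R+1})^2\le4/R$. Hence $T\le-1+4(KN+m)/R<0$.

(c) Let
$$M=\begin{pmatrix}0&\one\one^T\\-W^T/\gamma&0\end{pmatrix}.$$
A Schur complement gives $\det(I+\diag(\zeta,\zeta')M)=h/\gamma$. In particular, $\det(I+M)=h(\one,\one)/\gamma\ne0$. Put $A_h=(M-I)(M+I)^{-1}$. With $Z=\diag(z,z')$,
$$(Z+I)\big(I+\diag(\zeta,\zeta')M\big)=(Z-A_h)(I+M).$$
Taking determinants gives the stated formula.

\end{document}
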